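# A Contour Representation for a Wave Equation with Weak Dissipation

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof of Wirth's $L_p$–$L_q$ estimates for the solution operator and the energy operator of

$$\Box v+\frac{\mu}{1+t}v_t=0,\qquad x\in\mathbb R^n,\quad t\ge0,$$

for all $\mu>0$ and all dual exponents with $1<p\le 2$, critical cases included.

The solution is written as an average of free waves whose times run over a semicircle in the complex plane. At such times the free propagator is convolution with an explicit Poisson kernel, and the triangle inequality yields the decay rates.

The proof needs no Bessel functions, no zones in phase space and no stationary phase.

## 1 Introduction

The subject of this paper is the long-time behaviour of solutions to

$$\Box v+\frac{\mu}{1+t}v_t=0,\qquad v(0,\cdot)=v_1,\quad v_t(0,\cdot)=v_2, \tag{1.1}$$

where $\Box=\partial_t^2-\Delta$, $\mu>0$, $n\ge1$ and $v_1,v_2\in\mathcal S(\mathbb R^n)$. Throughout, $p\in(1,2]$, $q$ is the dual exponent, and

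$$\gamma=\frac{n-1}2\Big(\frac1p-\frac1q\Big),\qquad \delta=\frac{n+1}2\Big(\frac1p-\frac1q\Big),\qquad r=\gamma+\delta=n\Big(\frac1p-\frac1q\Big).$$

**I.** The main estimates of J. Wirth [Wir04, Theorems 3.4 and 3.5] bound $v$ and its first derivatives in $L_q$ by Sobolev norms of the data over $L_p$. For the derivatives they read

$$\|(\partial_t,|D|)v(t,\cdot)\|_q\lesssim(1+t)^{\max\{-\gamma-\frac\mu2,\,-r-1\}}\big(\|v_1\|_{L_{p,r+1}}+\|v_2\|_{L_{p,r}}\big). \tag{1.2}$$

His proof expresses the Fourier multipliers by Hankel functions and cuts the phase space into three zones. Two of the zones are treated by stationary phase, one of them with a multiplier theorem in addition. Integral orders of the Bessel functions require a separate discussion, and $\mu=1$ requires a further interpolation.

The later treatments known to us keep the zones. D'Abbicco [DAb20] combines Bessel asymptotics with the multiplier theorems of Miyachi and Mikhlin–Hörmander, and also covers non-dual exponents. Aslan and Ebert [AE26] use Hankel functions and zones for other dispersion laws. In [RW05] and [NW14] special functions are replaced by asymptotic analysis of the differential equation in each zone, which allows more general coefficients.

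**II.** A second representation writes $v$ as an integral of free waves $\cos(s|D|)$ over $0\le s\le t$. Its kernel is the classical Riemann function of the Euler–Poisson–Darboux equation, see [Cop58]. This is Yagdjian's integral transform, worked out for (1.1) by Palmieri [Pal19]. For an equation equivalent to $\mu=1$, Yagdjian and Galstian [YG07] derived $L_p$–$L_q$ estimates from it in a restricted range of exponents.

Taking norms under this integral does not prove (1.2), because it discards the oscillation in $s$. For $\mu>1$ it gives no decay of the energy at all.

**III.** Our observation is that this loss disappears when the real interval is replaced by the semicircle $|s|=t$, $\operatorname{Im}s\ge0$. There the oscillation has become the exponential decay of $e^{is|\xi|}$, and the size of the Riemann function is governed by $\operatorname{Im}s$ alone. Moreover, $e^{is|D|}$ is the Poisson semigroup at complex time, so its dispersive estimate can be read off from its kernel. One scalar integral then accounts for all frequencies and all $\mu$.

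Several ingredients are borrowed. Apart from the Riemann function, these are the change of contour, familiar from the theory of Hankel functions [Wat22, Chapter VI], and the reduction to dyadic blocks, used for waves by Brenner [Bre75]. Poisson kernels at complex time are also an established tool for wave equations, see for instance [AZ20] and [SW26]. We have not found the semicircle argument in the literature.

**IV.** Section 2 derives the contour representation and Section 3 proves the estimates. From harmonic analysis these sections quote only the formula for the Poisson kernel, the Riesz–Thorin theorem and the Littlewood–Paley inequality. In particular, no estimate for free waves is assumed.

Section 4 adds a source term, and the appendix recovers the Hankel representation of [Wir04]. Neither is used in the main proof.

## 2 Multiplier Representation

**Reduction to the Riemann function.** For $t,t_0>-1$ put

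$$T=1+t,\qquad T_0=1+t_0,\qquad \tau=t-t_0,\qquad m=\frac\mu2\Big(1-\frac\mu2\Big).$$

Let $\Phi_1(t,t_0,\xi)$ and $\Phi_2(t,t_0,\xi)$ be the solutions of

$$\Phi''+\frac\mu T\Phi'+|\xi|^2\Phi=0 \tag{2.1}$$

for which $(\Phi,\Phi')$ equals $(1,0)$ and $(0,1)$, respectively, at $t=t_0$. Then (1.1) is solved by $\hat v=\Phi_1(t,0,\xi)\hat v_1+\Phi_2(t,0,\xi)\hat v_2$. The substitution $\Phi=(T_0/T)^{\mu/2}w$ turns (2.1) into

$$w''+\Big(|\xi|^2+\frac m{T^2}\Big)w=0. \tag{2.2}$$

Let $F(y)={}_2F_1(\frac\mu2,1-\frac\mu2;1;-y)$. We use only that $F$ is holomorphic for $\operatorname{Re}y>-1$ and satisfies

$$y(1+y)F''+(1+2y)F'+mF=0,\qquad F(0)=1. \tag{2.3}$$

Define $R(T,s)=F(y)$ with $y=\big((T-T_0)^2-s^2\big)/(4TT_0)$. From

$$y_T=\frac{T^2-T_0^2+s^2}{4T^2T_0},\qquad y_s=-\frac s{2TT_0}$$

one computes

$$y_{TT}-y_{ss}=\frac{1+2y}{T^2},\qquad y_T^2-y_s^2=\frac{y(1+y)}{T^2}.$$

Hence $R_{TT}-R_{ss}=-mT^{-2}R$ by (2.3). Also $R=1$ on the line $s=\tau$, so that $R_T+R_s=0$ there, and $R$ is even in $s$.

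Now consider $w=\int_0^\tau R(T,s)\cos(s|\xi|)\,ds$. Differentiating twice, and integrating by parts twice, we get

$$\begin{aligned}
w''&=R_T(T,\tau)\cos(\tau|\xi|)-|\xi|\sin(\tau|\xi|)+\int_0^\tau R_{TT}\cos(s|\xi|)\,ds,\\
\int_0^\tau R_{ss}\cos(s|\xi|)\,ds&=R_s(T,\tau)\cos(\tau|\xi|)+|\xi|\sin(\tau|\xi|)-|\xi|^2w.
\end{aligned}$$

The boundary terms cancel when the two lines are combined, so $w$ solves (2.2). Since $w=0$ and $w'=1$ at $t=t_0$, we have

$$\Phi_2(t,t_0,\xi)=\frac12\Big(\frac{T_0}T\Big)^{\mu/2}\int_{-\tau}^{\tau}R(T,s)\,e^{is|\xi|}\,ds. \tag{2.4}$$

Next differentiate the identities $\Phi_2(t_0,t_0,\xi)=0$ and $\partial_t\Phi_2(t_0,t_0,\xi)=1$ with respect to $t_0$. Together with (2.1), this shows that the solution $\partial_{t_0}\Phi_2$ of (2.1) has initial values $(-1,\mu/T_0)$. Therefore

$$\Phi_1=\frac\mu{T_0}\Phi_2-\partial_{t_0}\Phi_2. \tag{2.5}$$

Up to a transformation of the hypergeometric function, (2.4) and (2.5) are the formulae of [Pal19].

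**Passage to complex times.** Substitute $s=\tau\zeta$ in (2.4). For $|\zeta|\le1$ we have $\operatorname{Re}(1-\zeta^2)\ge0$, so the integrand is holomorphic near the closed unit disc. By Cauchy's theorem we may replace $[-1,1]$ by the upper unit semicircle $\Gamma$, oriented from $-1$ to $1$. This proves the following representation.

**Theorem 2.1.** *The multiplier $\Phi_2$ is given by*

$$\Phi_2(t,t_0,\xi)=\int_\Gamma A\Big(\frac T{T_0},\zeta\Big)\,\tau\,e^{i\tau\zeta|\xi|}\,d\zeta,\qquad A(X,\zeta)=\frac12X^{-\mu/2}F\Big((1-\zeta^2)\frac{(X-1)^2}{4X}\Big),$$

*and $\Phi_1$ is obtained from it by (2.5).*

**Time derivatives.** Write $A_k=\big((X\partial_X)^kA\big)(T,\zeta)$ and $B=1+it\zeta|\xi|$. Then $\partial_tA_k=A_{k+1}/T$ and $\partial_t(te^{it\zeta|\xi|})=Be^{it\zeta|\xi|}$. Differentiation under the integral gives the remaining multipliers.

**Corollary 2.2.** *For $t_0=0$,*

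$$\begin{aligned}
\Phi_2&=\int_\Gamma tA_0\,e^{it\zeta|\xi|}\,d\zeta,\\
\Phi_1&=\int_\Gamma\big[t(\mu A_0+A_1)+BA_0\big]e^{it\zeta|\xi|}\,d\zeta,\\
\partial_t\Phi_2&=\int_\Gamma\big[\tfrac tTA_1+BA_0\big]e^{it\zeta|\xi|}\,d\zeta,\\
\partial_t\Phi_1&=\int_\Gamma\big[\tfrac tT(\mu A_1+A_2)+B\big(\mu A_0+A_1+\tfrac1TA_1\big)+i\zeta|\xi|(1+B)A_0\big]e^{it\zeta|\xi|}\,d\zeta.
\end{aligned}$$

## 3 Estimates

Let $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $\|u\|_{L_{p,r}}=\|\langle D\rangle^ru\|_p$. As in [Wir04], the *solution operator* and the *energy operator* of (1.1) are

$$\mathbb S(t):(v_1,\langle D\rangle^{-1}v_2)\mapsto v(t,\cdot),\qquad \mathbb E(t):(\langle D\rangle v_1,v_2)\mapsto\big(\partial_tv(t,\cdot),|D|v(t,\cdot)\big).$$

In this section $t_0=0$ and $t\ge0$. Implied constants never depend on $t$ or on the frequency.

**Properties of the kernel.** Put $\kappa=\max\{\frac\mu2,1-\frac\mu2\}\ge\frac12$. For $\ell\ge1$ define

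$$W(\ell)=\begin{cases}\ell^{\kappa-1},&\mu\ne1,\\ \ell^{\kappa-1}(1+\log\ell),&\mu=1.\end{cases}$$

Since $\kappa-1\ge-\frac12$ and $1+\log h\le h$, this weight satisfies

$$W(\ell')\le W(\ell)\max\big\{(\ell'/\ell)^{-1/2},(\ell'/\ell)^\kappa\big\},\qquad \ell,\ell'\ge1. \tag{3.1}$$

In particular, $W$ takes comparable values at comparable arguments.

**Proposition 3.1.** *Let $k\in\{0,1,2\}$.*

1. *For $\operatorname{Re}y\ge0$ we have $|(y\partial_y)^kF(y)|\lesssim W(1+|y|)$.*
2. *For $\zeta\in\Gamma$ we have $|A_k|\lesssim T^{-\mu/2}\,W(1+t\operatorname{Im}\zeta)$.*

*Proof.* 1. Only $|y|\ge1$ needs an argument. Let $y=e^hy_0$ with $h\ge0$, $|y_0|=1$ and $\operatorname{Re}y_0\ge0$, and put $f(h)=F(y)$. Equation (2.3) becomes

$$f''+f'+mf=\frac{f'+mf}{1+y},\qquad\text{where }|1+y|\ge e^h. \tag{3.2}$$

The characteristic roots of the left side are $-\frac\mu2$ and $\frac\mu2-1$. The larger one is $\kappa-1$, and they coincide only for $\mu=1$. So the fundamental matrix of the left side is $O(W(e^h))$.

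We have $W(e^{h-h'})W(e^{h'})\le(1+h')W(e^h)$ for $0\le h'\le h$. Variation of constants therefore gives, for $Z=(|f|+|f'|)/W(e^h)$ and uniformly in $y_0$,

$$Z(h)\lesssim1+\int_0^h(1+h')e^{-h'}Z(h')\,dh'.$$

By Gronwall's inequality $Z$ is bounded. The bound for $f''$ follows from (3.2).

2. For $t\le1$ it suffices to note that $A_k$ is continuous on a compact set. Let $t\ge1$. The argument $y$ of $F$ in $A$ satisfies $X\partial_Xy=gy$ with $g=\frac{X+1}{X-1}$. Both $g$ and $Xg'$ are bounded for $X\ge2$, so part 1 gives $|A_k|\lesssim T^{-\mu/2}W(1+|y|)$. On $\Gamma$ we have $|1-\zeta^2|=2\operatorname{Im}\zeta$. Hence $|y|=\frac t{2T}\,t\operatorname{Im}\zeta$ is comparable to $t\operatorname{Im}\zeta$. $\square$

### 3.1 $L_p$–$L_q$ Estimates for a Model Operator

**Free waves at complex times.** We begin with frequencies of size one.

**Lemma 3.2.** *Let $\varphi$ be smooth and supported in $\{\frac12\le|\xi|\le2\}$. For $s\in\mathbb C$ with $\sigma=\operatorname{Im}s\ge0$,*

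$$\big\|\varphi(D)e^{is|D|}\big\|_{p\to q}\lesssim\|\varphi\|_{C^{n+1}}\,(1+|s|)^{-\gamma}e^{-\sigma/5}.$$

*Proof.* For $z>0$ the operator $e^{-z|D|}$ is convolution with the Poisson kernel

$$c_n\,z\,(z^2+|x|^2)^{-\frac{n+1}2},$$

see [Ste70, Chapter III, §2]. By analytic continuation this remains true for $\operatorname{Re}z>0$.

Let $\operatorname{Re}z\ge1$. One of the two factors in $z^2+|x|^2=(z+i|x|)(z-i|x|)$ has modulus at least $|z|$, and the other has modulus at least $1$. So the kernel is bounded by $c_n|z|^{-(n-1)/2}$. As $e^{-z|D|}$ is a contraction on $L_2$, the Riesz–Thorin theorem gives $\|e^{-z|D|}\|_{p\to q}\lesssim|z|^{-\gamma}$.

Take $z=1+\frac\sigma2-i\operatorname{Re}s$. Then $|z|\ge(1+|s|)/3$ and

$$\varphi(\xi)e^{is|\xi|}=\big[\varphi(\xi)e^{(1-\sigma/2)|\xi|}\big]\,e^{-z|\xi|}.$$

The bracket is supported in the annulus, and its $C^{n+1}$ norm is $\lesssim\|\varphi\|_{C^{n+1}}(1+\sigma)^{n+1}e^{-\sigma/4}$. Its inverse Fourier transform is therefore $\lesssim\|\varphi\|_{C^{n+1}}e^{-\sigma/5}(1+|x|)^{-n-1}$. Young's inequality completes the proof. $\square$

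**The model operator.** In view of Corollary 2.2 and Proposition 3.1 we consider

$$\Psi(\xi)=b(|\xi|)\int_\Gamma a(\zeta)\,e^{it\zeta|\xi|}\,d\zeta,\qquad |a(\zeta)|\lesssim W(1+t\operatorname{Im}\zeta). \tag{3.3}$$

Here $a$ is continuous and may depend on $t$, and $b(\lambda)=t^j\lambda^k\langle\lambda\rangle^l$ with fixed integers $j,k\ge0$ and $l$. To a frequency $\lambda>0$ we attach the length

$$\ell_\lambda=1+\frac t{1+t\lambda}\in[1,T].$$

**Lemma 3.3.** *Let $\nu\in\{0,1\}$, and suppose that $b(\lambda)\le(1+t\lambda)\,\ell_\lambda^{\,\nu}$ for all $\lambda>0$. Then*

$$\|\Psi(D)\|_{L_{p,r}\to L_q}\lesssim T^{-\gamma}\sup_{1\le\ell\le T}\ell^{\,\nu-\delta}W(\ell).$$

*Proof.* Choose a smooth $\chi$ supported in $\{\frac12\le|\xi|\le2\}$ with $\sum_{\lambda\in2^{\mathbb Z}}\chi(\xi/\lambda)=1$ for $\xi\neq0$. Put

$$\Delta_\lambda=\chi(D/\lambda),\qquad M=\langle D\rangle^{-r}\Psi(D),\qquad N_\lambda=\|\Delta_\lambda M\|_{p\to q}.$$

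The Littlewood–Paley inequality [Gra14, Theorem 6.1.2] states that $\|(\sum_\lambda|\Delta_\lambda u|^2)^{1/2}\|_{\tilde p}$ is comparable to $\|u\|_{\tilde p}$ for $u\in L_{\tilde p}$, $1<\tilde p<\infty$. We combine it with Minkowski's inequality, using $p\le2\le q$. For $u\in\mathcal S$ this gives

$$\|Mu\|_q^2\lesssim\sum_\lambda\|\Delta_\lambda Mu\|_q^2\le\sum_\lambda N_\lambda^2\,\|(\Delta_{\lambda/2}+\Delta_\lambda+\Delta_{2\lambda})u\|_p^2\lesssim\sup_\lambda N_\lambda^2\;\|u\|_p^2.$$

It thus suffices to prove $N_\lambda\lesssim T^{-\gamma}\ell^{\,\nu-\delta}W(\ell)$ with $\ell=\ell_\lambda$.

Rescaling $\xi\mapsto\lambda\xi$ produces the factor $\lambda^r$. We apply Lemma 3.2 under the integral sign, with $\zeta=e^{i\vartheta}$, $s=t\lambda\zeta$ and $\varphi(\xi)=\chi(\xi)\langle\lambda\xi\rangle^{-r}b(\lambda|\xi|)$. Since $\|\varphi\|_{C^{n+1}}\lesssim\langle\lambda\rangle^{-r}b(\lambda)$, we obtain

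$$N_\lambda\lesssim\frac{\omega^r\,b(\lambda)}{(1+t\lambda)^\gamma}\int_0^\pi W(1+t\sin\vartheta)\,e^{-t\lambda\sin\vartheta/5}\,d\vartheta,\qquad \omega=\frac\lambda{\langle\lambda\rangle}. \tag{3.4}$$

To estimate the integral, put $h=(1+t\lambda)\sin\vartheta$. Then $t\lambda\sin\vartheta\ge h-1$, and $1+t\sin\vartheta=1+(\ell-1)h$ lies between $\ell$ and $\ell h$. By (3.1) the integrand is

$$\lesssim W(\ell)\max\{h^{-1/2},h^\kappa\}\,e^{-h/5}\lesssim W(\ell)\,h^{-1/2}e^{-h/6}.$$

The last expression decreases in $h$, and $h\ge\frac2\pi(1+t\lambda)\vartheta$ on $[0,\frac\pi2]$. By symmetry, the integral in (3.4) is therefore $\lesssim W(\ell)/(1+t\lambda)$. The hypothesis on $b$ and the relation $r=\gamma+\delta$ now give

$$N_\lambda\lesssim\Big(\frac\omega{1+t\lambda}\Big)^\gamma\omega^\delta\,\ell^{\,\nu}\,W(\ell).$$

Finally, $\omega\le\min\{1,\lambda\}$ implies $\omega T\le1+t\lambda$ and $\omega\ell\le2$. This is the required bound. $\square$

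### 3.2 Estimates for the Solution and the Energy

**Theorem 3.4.** *Let $\mu>0$, $p\in(1,2]$ and $t\ge0$.*

1. *For the solution operator,*

$$\|\mathbb S(t)\|_{L_{p,r}\to L_q}\lesssim\begin{cases}(1+t)^{\max\{-\gamma-\frac\mu2,\,-r+1-\mu\}},&\mu<1,\\ (1+t)^{-\gamma-\frac12},&\mu=1,\ \delta>\frac12,\\ (1+t)^{-r}\log(e+t),&\mu=1,\ \delta\le\frac12,\\ (1+t)^{\max\{-\gamma-\frac\mu2,\,-r\}},&\mu>1.\end{cases}$$

2. *For the energy operator,*

$$\|\mathbb E(t)\|_{L_{p,r}\to L_q}\lesssim(1+t)^{\max\{-\gamma-\frac\mu2,\,-r-1\}}.$$

*Proof.* Expand the brackets in Corollary 2.2 in powers of $|\xi|$. By Proposition 3.1, each entry of $\mathbb S(t)$ and $\mathbb E(t)$ is $T^{-\mu/2}$ times a finite sum of multipliers (3.3). The bounded factors $\zeta$, $1/T$ and $t/T$ are absorbed in $a$. The following functions $b$ occur.

| operator | entries | $b(\lambda)$ |
|---|---|---|
| $\mathbb S$ | $\Phi_1$, $\ \langle\xi\rangle\Phi_2$ | $1,\ t,\ t\lambda,\ t\langle\lambda\rangle$ |
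| $\mathbb E$ | $\partial_t\Phi_2$, $\ \lvert\xi\rvert\Phi_2$ | $1,\ t\lambda$ |
| $\mathbb E$ | $\langle\xi\rangle^{-1}\partial_t\Phi_1$, $\ \langle\xi\rangle^{-1}\lvert\xi\rvert\Phi_1$ | $\langle\lambda\rangle^{-1}$ times $1,\ \lambda,\ t\lambda,\ t\lambda^2$ |

In the first row $b\le1+t+t\lambda=(1+t\lambda)\ell_\lambda$. In the other two rows $b\le1+t\lambda$. Lemma 3.3 with $\nu=1$ and $\nu=0$ gives

$$\begin{aligned}
\|\mathbb S(t)\|_{L_{p,r}\to L_q}&\lesssim T^{-\gamma-\frac\mu2}\sup_{1\le\ell\le T}\ell^{1-\delta}W(\ell),\\
\|\mathbb E(t)\|_{L_{p,r}\to L_q}&\lesssim T^{-\gamma-\frac\mu2}\sup_{1\le\ell\le T}\ell^{-\delta}W(\ell).
\end{aligned} \tag{3.5}$$

For $\mu\ne1$ the first supremum equals $\max\{1,T^{\kappa-\delta}\}$, and $\kappa-\frac\mu2=\max\{0,1-\mu\}$. For $\mu=1$ it is bounded if $\delta>\frac12$, and equals $T^{\frac12-\delta}(1+\log T)$ otherwise. This proves part 1.

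The second supremum is bounded for $\mu<2$, because then $\kappa<1$. For $\mu\ge2$ it equals $\max\{1,T^{\frac\mu2-1-\delta}\}$. This proves part 2. $\square$

The choice $p=2$ gives the $L_2$ estimates of [Wir04, Theorem 3.4].

**Corollary 3.5.** *We have $\|\mathbb E(t)\|_{2\to2}\lesssim(1+t)^{-\min\{\mu/2,\,1\}}$ and*

$$\|\mathbb S(t)\|_{2\to2}\lesssim\begin{cases}(1+t)^{1-\mu},&\mu<1,\\ \log(e+t),&\mu=1,\\ 1,&\mu>1.\end{cases}$$

*Remark* 3.1. Theorem 3.4 contains all of [Wir04, Theorem 3.5]. The statements differ only for $\mu=1$, where [Wir04] gives the bound

$$(1+t)^{-r+\theta\epsilon}(\log(e+t))^{1-\theta},\qquad \theta=\frac{2\delta}{1+2\epsilon},$$

for $\epsilon>0$ and $\delta<\frac12+\epsilon$. If $\delta\le\frac12$, this follows from ours because $(\log(e+t))^\theta\lesssim_\epsilon(1+t)^{\theta\epsilon}$. If $\delta>\frac12$, it follows because $\theta<1$ and hence

$$-\gamma-\tfrac12=-r+\delta-\tfrac12<-r+\delta-\tfrac\theta2=-r+\theta\epsilon.$$

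For $v_1=0$, a bound with a pure logarithm also appears in [DAb20].

*Remark* 3.2. The length $\ell_\lambda$ is comparable to $\min\{T,1+\lambda^{-1}\}$. So $\ell\sim1$ in (3.5) corresponds to frequencies $|\xi|\gtrsim1$, and $\ell\sim T$ to frequencies $|\xi|\lesssim1/T$. For the $L_2$ energy, the supremum moves from one end of this range to the other when $W$ starts to grow. This happens at the critical value $\mu=2$.

## 4 Inhomogeneous Problems

The estimate of [Wir04, Section 4] for a source term follows from Theorem 3.4 by scaling. Let $\beta=\max\{-\gamma-\frac\mu2,-r-1\}$.

**Theorem 4.1.** *For $0\le t_0\le t$ and $u\in\mathcal S(\mathbb R^n)$,*

$$\|(\partial_t,\nabla)\Phi_2(t,t_0,D)u\|_q\lesssim\Big(\frac{1+t}{1+t_0}\Big)^\beta\|u\|_{L_{p,r}}.$$

*Proof.* The Riesz transforms are bounded on $L_q$, so we may replace $\nabla$ by $|D|$. Theorem 2.1 shows that $\Phi_2(t,t_0,\xi)=T_0\,\Phi_2(T/T_0-1,0,T_0\xi)$. Rescaling part 2 of Theorem 3.4 therefore bounds the left side by a multiple of $(T/T_0)^\beta\,\|T_0^{-r}\langle T_0D\rangle^ru\|_p$. Now

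$$T_0^{-r}\langle T_0\xi\rangle^r=\langle\xi\rangle^r\big(1-(1-T_0^{-2})\langle\xi\rangle^{-2}\big)^{r/2}.$$

The last factor is bounded on $L_p$ uniformly in $T_0\ge1$. Indeed, $\langle D\rangle^{-2}$ is a contraction on $L_p$, and the coefficients of the binomial series are absolutely summable. This device is taken from [Ste70, Chapter V, §3]. $\square$

By Duhamel's principle, a right-hand side $f\in C([0,\infty),\mathcal S(\mathbb R^n))$ in (1.1) adds $\int_0^t\Phi_2(t,t_0,D)f(t_0,\cdot)\,dt_0$ to the solution.

**Corollary 4.2.** *The solution of the inhomogeneous problem satisfies*

$$\|(\partial_t,\nabla)v(t,\cdot)\|_q\lesssim(1+t)^\beta\Big[\|v_1\|_{L_{p,r+1}}+\|v_2\|_{L_{p,r}}+\int_0^t(1+t_0)^{-\beta}\|f(t_0,\cdot)\|_{L_{p,r}}\,dt_0\Big].$$

## A Appendix – Relation to Known Formulae

### A.1 The cases $\mu=0$ and $\mu=2$

For these values $m=0$ and $F\equiv1$. The integral in Theorem 2.1 is then elementary, and

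$$\Phi_2(t,t_0,\xi)=\Big(\frac{T_0}{T}\Big)^{\mu/2}\,\frac{\sin(\tau|\xi|)}{|\xi|}.$$

This is the free propagator, multiplied by $T_0/T$ when $\mu=2$.

### A.2 Hankel Functions

For completeness we verify the representation in [Wir04, Theorem 2.1], by essentially the argument given there. Let $\rho=(1-\mu)/2$ and $\xi\ne0$. The claim is that

$$\begin{aligned}
\Phi_1&=\frac{i\pi}4|\xi|\,T^\rho T_0^{1-\rho}\big[\mathcal H^-_{\rho-1}(T_0|\xi|)\mathcal H^+_\rho(T|\xi|)-\mathcal H^+_{\rho-1}(T_0|\xi|)\mathcal H^-_\rho(T|\xi|)\big],\\
\Phi_2&=-\frac{i\pi}4\,T^\rho T_0^{1-\rho}\big[\mathcal H^-_\rho(T_0|\xi|)\mathcal H^+_\rho(T|\xi|)-\mathcal H^+_\rho(T_0|\xi|)\mathcal H^-_\rho(T|\xi|)\big].
\end{aligned}$$

By Bessel's equation the functions $T^\rho\mathcal H^\pm_\rho(T|\xi|)$ solve (2.1), so both right-hand sides do. The classical identities [Wat22, §§3.6, 3.63]

$$\big(z^\rho\mathcal H_\rho^\pm\big)'=z^\rho\mathcal H^\pm_{\rho-1},\qquad \mathcal H^-_{\rho-1}\mathcal H^+_\rho-\mathcal H^+_{\rho-1}\mathcal H^-_\rho=-\frac{4i}{\pi z}$$

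show that their initial values at $t=t_0$ are $(1,0)$ and $(0,1)$. The claim follows by uniqueness.
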